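# A short proof of Lammers' theorem on the diffusivity of the walk on periodic height functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lammers proved that the diffusivity of the random walk on height functions of a discrete torus tends to $1/(1+2\gcd n)$ in the mesh limit. We give a short, self-contained proof, valid in every dimension and for arbitrary aspect ratios. It also gives a rate of convergence.

## 1. Introduction

Fix $d\ge1$. Let $p,n\in\mathbb Z^d$ have positive entries, and put $s=p+n$. A *height function* is a map $f:\prod_i\mathbb Z/s_i\mathbb Z\to\mathbb R$ with $f(0)\in\mathbb Z$ and

$$f(x+e_i)-f(x)=-\frac{p_i-n_i}{s_i}\pm1\qquad\text{for all }x,i.$$

Two height functions $f,f'$ are *neighbours* if $|f-f'|\equiv1$. Let $(X_t)_{t\ge0}$ be the simple random walk on the resulting graph.

**Theorem.** *As $T\to\infty$, the process $(T^{-1/2}X_{\lfloor Tt\rfloor}(0))_{t\in[0,1]}$ converges in law to a Brownian motion, whose diffusivity $\alpha(p,n)$ does not depend on $X_0$. For fixed $n$, as $p_*=\min_ip_i\to\infty$,*

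$$\alpha(p,n)=\frac1{1+2\gcd n}+O\left(\sqrt{\frac{\log p_*}{p_*}}\right).$$

### Previous results

Boissard, Cohen, Espinasse and Norris [2] introduced the walk and found its diffusivity when the underlying graph is a path. Espinasse, Guillotin-Plantard and Nadeau [4] computed $\alpha(p,n)$ exactly for $d=1$. The limit for all $d$, without a rate, is the main theorem of Lammers [8]. I know of no other proof of that theorem.

Lammers decomposes a height function into stepped surfaces, called fractures, and encloses each in a strip of the continuous torus. He corrects the average height by a term built from volumes inside the strips. He then splits the corrected process into a remainder and a martingale, using a point reflection of fractures. To show that the strips are thin, he imports a mean formula and a variance bound from his separate work on stepped surfaces [7], and deduces Hausdorff convergence to a hyperplane. Finally he passes to a continuous model and evaluates an integral over a simplex.

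### What is new

The proof and the error term are new. I keep three ideas from [8]: the level surfaces, their enclosing strips (here just intervals), and the restriction to steps whose strips are disjoint. The rest is simplified as follows.

1. **Flatness is proved directly.** One swap shows that exponential moments of height differences are submultiplicative. A Chernoff bound follows as for independent variables. No result on random surfaces is imported.
2. **The average height and its volume correction are not needed.** We track the sum of the endpoints of the intervals. The martingale property comes from one observation: the number of surfaces spanning an interval depends only on the length of that interval. No reflection of surfaces and no remainder process appear.
3. **There is no continuum limit.** The gaps between the intervals' left endpoints are compared with the counts in a Pólya urn with $2\gcd n$ colours. The limiting constant is the correlation of two draws.

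The tools are classical. Lemma 1 is a form of the Dirichlet and Thomson principles; the corrector used there also appears in [2, 8]. Swapping two samples on a cluster where they disagree goes back at least to van den Berg [1], and was developed for random surfaces by Sheffield [9] and Lammers [7]. The inequality we obtain from it is an instance of the FKG inequality [5]. Concentration for tiling height functions goes back to Cohn, Elkies and Propp [3].

Only two theorems are used without proof, both to show that $\alpha$ exists and is given by the usual formula. One is the ergodic theorem for finite Markov chains. The other is the martingale invariance principle [6, Chapter 4]: if a martingale has bounded increments, and the time averages of their conditional variances converge almost surely to a constant $\alpha$, then it rescales to a Brownian motion of diffusivity $\alpha$.

### Notation

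Put

$$m=\gcd n,\qquad \ell_i=\frac{n_i}{ms_i},\qquad \ell(x)=\sum_i\ell_ix_i,\qquad u=(1,\dots,1),\qquad \eta=\ell(u).$$

Let $\Lambda=\prod_is_i\mathbb Z$ and $\Lambda_0=\Lambda\cap\ker\ell$. Since $\ell(\Lambda)=\mathbb Z$, we have $\Lambda=\Lambda_0\oplus\mathbb Z\tau$ for some $\tau$ with $\ell(\tau)=1$. Also $\ell(\mathbb Z^d)=\frac1M\mathbb Z$ for a positive integer $M$, and

$$1/M\le\eta\le C/p_*.$$

Throughout, $C$ denotes a constant depending only on $d$ and $n$. Vectors are ordered coordinatewise.

## 2. Two bounds on the diffusivity

Replace $f$ by $h=2m\ell-f$, viewed as a function on $\mathbb Z^d$. Height functions become *states*: maps $h:\mathbb Z^d\to\mathbb Z$ with

$$h(x+e_i)-h(x)\in\{0,2\},\qquad h(x+\lambda)=h(x)+2m\ell(\lambda)\quad(\lambda\in\Lambda).$$

An example is $2\lfloor m\ell\rfloor$. All values of a state have the same parity, and neighbouring states have opposite parities.

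The graph of states is connected. Indeed, $h$ and $h+1$ are neighbours. If $h,h'$ have the same parity, choose an even integer $T\ge\max|h-h'|$. Then the states $\min(h+t,\,h'+T-t)$, for $t=0,\dots,T$, form a path from $h$ to $h'$.

Let $\mathcal E$ be the set of pairs of neighbours $(h,h')$ with $h$ even and $h'$ odd, modulo adding the same multiple of $2m$ to both. This is the edge set of a finite connected bipartite multigraph, whose vertices are the states modulo $2m$. Our walk projects to the simple random walk on it. For functions on $\mathcal E$, write

$$\langle\theta,\theta'\rangle=\frac1{|\mathcal E|}\sum_{\mathcal E}\theta\theta',\qquad \|\theta\|^2=\langle\theta,\theta\rangle.$$

Call $\theta:\mathcal E\to\mathbb R$ *balanced* if it sums to zero over the edges at each vertex. A *potential* is a real function $F$ on states with $F(h+2m)=F(h)+2m$. Its increment $dF(h,h')=F(h')-F(h)$ is a function on $\mathcal E$.

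**Lemma 1.** *The convergence to Brownian motion in the Theorem holds. If $F$ is a potential and $\mathcal G\subset\mathcal E$ is such that $\mathbf 1_{\mathcal G}\,dF$ is balanced, then*

$$\|\mathbf 1_{\mathcal G}\,dF\|^2\le\alpha\le\|dF\|^2.$$

*Proof.* The potentials form an affine space over the functions $\varphi$ on the finite vertex set. A function on $\mathcal E$ is balanced exactly when it is orthogonal to every $d\varphi$. So if $U$ is a potential minimising $\|dU\|$, then $dU$ is balanced.

Thus $U$ evaluated along the walk is a martingale with bounded increments. By the ergodic theorem, the averages of their conditional variances tend to $\|dU\|^2$. Since $U(h)+f(0)=U(h)-h(0)$ is bounded, the convergence follows, with $\alpha=\|dU\|^2\le\|dF\|^2$.

Now let $\theta=\mathbf 1_{\mathcal G}\,dF$. Being balanced, $\theta$ is orthogonal to $dF-dU$. Hence

$$\|\theta\|^2=\langle\theta,dF\rangle=\langle\theta,dU\rangle\le\|\theta\|\sqrt\alpha.\qquad\blacksquare$$

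## 3. Surfaces are flat

A *surface* is a set $\varnothing\ne A\subsetneq\mathbb Z^d$ with $A+\Lambda_0=A$ and $A-e_i\subset A$ for all $i$. It meets every line $x+\mathbb Zu$ in a nonempty proper lower half-line. So $A=\{\ell\le\psi_A\}$, where

$$\psi_A(x)=\max\{\ell(y):y\in A\cap(x+\mathbb Zu)\}.$$

This is a function on the quotient graph $\Gamma=\mathbb Z^d/(\Lambda_0+\mathbb Zu)$, which is finite because $\Lambda_0$ has rank $d-1$ and $\ell(u)\neq0$.

The map $A\mapsto\psi_A$ is a bijection onto the functions $\psi$ on $\Gamma$ satisfying

$$\psi(x)\in\ell(x)+\eta\mathbb Z,\qquad \psi(x+e_i)-\psi(x)\in\{\ell_i,\ \ell_i-\eta\}.\tag{1}$$

Indeed, $(\ell(x)-\psi_A(x))/\eta=\min\{j\in\mathbb Z:x-ju\in A\}$ is nondecreasing in $x$ and increases by $1$ under $x\mapsto x+u$. It therefore increases by $0$ or $1$ under $x\mapsto x+e_i$, which gives (1). Conversely, (1) makes $\ell-\psi$ nondecreasing, so $\{\ell\le\psi\}$ is a surface, and its function is $\psi$.

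Put $a(A)=\min\psi_A$ and $b(A)=\max\psi_A$. Both lie in $\frac1M\mathbb Z$. Call $w(A)=b(A)-a(A)$ the *width* of $A$. Clearly $a$ and $b$ are nondecreasing under inclusion. Since $\psi_B-\psi_A$ takes values in $\eta\mathbb Z$ and $\psi_{A+u}=\psi_A+\eta$,

$$b(A)<a(B)\quad\Longrightarrow\quad A+u\subset B.\tag{2}$$

Translation by $y\in\mathbb Z^d$ adds $\ell(y)$ to both $a$ and $b$. Hence

$$N(w)=\#\{A:a(A)=c,\ b(A)=c+w\}\quad\text{does not depend on }c\in\tfrac1M\mathbb Z.\tag{3}$$

The sum $\sum_wN(w)$ is finite by (1), and positive because $\{\ell\le0\}$ is a surface. Define the mean width by $\bar w=\sum_wwN(w)\big/\sum_wN(w)$.

**Lemma 2.** *If $\eta\le1/2$, then $\bar w\le C\sqrt{\eta\log(1/\eta)}$.*

*Proof.* Let $\psi$ be uniform among the finitely many solutions of (1) modulo constants in $\eta\mathbb Z$. Each class has exactly one representative with $0\le\min\psi<\eta$. So by (3), the expected width of $\psi$ is $\bar w$. Fix $0<t\le1/\eta$ and put

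$$L(x,y)=\mathbb E\,e^{t(\psi(x)-\psi(y))}.$$

*Step 1: $L(x,z)\le L(x,y)L(y,z)$.* Take independent copies $\psi,\psi'$, normalised by $\psi(y)=\psi'(y)=\ell(y)$. Then

$$2L(x,z)-2L(x,y)L(y,z)=\mathbb E\,D,\qquad D=\big(e^{t\psi(x)}-e^{t\psi'(x)}\big)\big(e^{-t\psi(z)}-e^{-t\psi'(z)}\big).$$

Let $K$ be the connected component of $x$ in $\{\psi\ne\psi'\}\subset\Gamma$, with $K=\varnothing$ if $\psi(x)=\psi'(x)$. By (1), $\psi-\psi'$ takes values in $\eta\mathbb Z$ and changes by at most $\eta$ along an edge. So it has constant sign on $K$, and $D\le0$ when $z\in K$.

When $z\notin K$, exchange $\psi$ and $\psi'$ on $K$. This preserves (1), because the two functions agree on the outer boundary of $K$. It also preserves $K$ and the normalisation at $y$. It is therefore a measure-preserving involution of the event $\{z\notin K\}$, and it changes the sign of $D$. Thus $\mathbb E\,D\le0$.

*Step 2: a Chernoff bound.* Let $\xi=\psi(x+e_i)-\psi(x)$. Translations permute the surfaces, so $\mathbb E\,\xi$ does not depend on $x$. Summing over $x\in\Gamma$ gives $\mathbb E\,\xi=0$. By (1), $|\xi|\le\eta$ and $\mathbb E\,\xi^2=\ell_i(\eta-\ell_i)\le\eta\ell_i$. Since $e^v\le1+v+v^2$ for $|v|\le1$, we get $\mathbb E\,e^{\pm t\xi}\le e^{t^2\eta\ell_i}$. Applying Step 1 along a lattice path gives

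$$L(y,z)\le e^{t^2\eta\,\rho(y-z)},\qquad\text{where }\rho(x)=\sum_i\ell_i|x_i|.\tag{4}$$

*Step 3: a union bound.* Every point of $\Gamma$ has a representative $x$ with $\rho(x)\le R:=1+2n_1\sum_in_i$. To find it, first add a multiple of $u$ to get $0\le\ell(x)<\eta$. Then add multiples of the vectors $n_1s_ie_i-n_is_1e_1\in\Lambda_0$ to get $0\le x_i<n_1s_i$ for all $i\ge2$. Now $0\le\ell_ix_i\le n_1n_i$ for $i\ge2$, and $|\ell_1x_1|\le\eta+\sum_{i\ge2}\ell_ix_i$.

Let $q_i=\lceil\eta/\ell_i\rceil$, so that $\eta\le q_i\ell_i\le2\eta$. Let $Q$ be the set of $y\in\prod_iq_i\mathbb Z$ with $\rho(y)\le R+d$. Then $|Q|\le C\eta^{-d}$. Every $x$ with $\rho(x)\le R$ lies between two points $y\le x\le z$ of $Q$ with $\rho(z-y)\le2d\eta$. Since $\ell-\psi$ is nondecreasing,

$$\psi(z)-2d\eta\le\psi(x)\le\psi(y)+2d\eta.$$

So the width of $\psi$ is at most $4d\eta+\max_{y,z\in Q}(\psi(y)-\psi(z))$. By Jensen's inequality and (4),

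$$\bar w\le4d\eta+\frac1t\log\sum_{y,z\in Q}L(y,z)\le4d\eta+\frac{2\log|Q|}t+2(R+d)\,t\eta.$$

Take $t=\sqrt{\log(1/\eta)/\eta}$, which is at most $1/\eta$. $\blacksquare$

## 4. A potential that is balanced on good edges

### Edges as chains of surfaces

Encode a state $h$ by its level sets $A_k=\{h\le k\}$, for the integers $k$ of the same parity as $h$. These are surfaces satisfying

$$A_{k+2m}=A_k+\tau,\qquad A_k+e_i\subset A_{k+2}\quad\text{for all }i.\tag{5}$$

Conversely, any such sequence of surfaces is increasing, has empty intersection, and has union $\mathbb Z^d$. It comes from the unique state $h(x)=\min\{k:x\in A_k\}$.

An even state $h$ and an odd state $h'$ together give a sequence $(A_k)_{k\in\mathbb Z}$. They are neighbours exactly when $h'\le h+1$ and $h\le h'+1$, that is, when

$$A_k\subset A_{k+1}\quad\text{for all }k.\tag{6}$$

Adding $2m$ to both states translates every $A_k$ by $-\tau$.

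Write $a_k,b_k,w_k$ for $a(A_k),b(A_k),w(A_k)$. A *chain* is a sequence of surfaces $(A_k)_{k\in\mathbb Z}$ with $A_{k+2m}=A_k+\tau$ and $a_k\le a_{k+1}$, taken modulo common translation by $\mathbb Z\tau$. Note that $a_{k+2m}=a_k+1$ and $b_{k+2m}=b_k+1$. Let $\mathcal C$ be the set of chains. We have identified $\mathcal E$ with the set of chains satisfying (5) and (6).

Call a chain *good* if all the *clearances*

$$\gamma_k=a_{k+1}-b_k$$

are positive, and let $\mathcal G$ be the set of good chains. By (2), a good chain has $A_k+u\subset A_{k+1}$ for all $k$. Since surfaces are closed downwards, this implies (5) and (6). Hence

$$\mathcal G\subset\mathcal E\subset\mathcal C.$$

### The potential

From now on, sums over $k$ run over $0\le k<2m$, and $\equiv$ means congruence modulo $2$. For a state $h$ of parity $\pi\in\{0,1\}$, define

$$F(h)=\pi-\sum_{k\equiv\pi}(a_k+b_k).$$

Adding $2m$ to $h$ lowers each of these $2m$ endpoints by $1$, so $F$ is a potential.

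For a sequence $c$ with $c_{k+2m}=c_k+1$, put

$$S(c)=\sum_k(-1)^{k+1}(c_{k+1}-c_k)=1+2\sum_k(-1)^kc_k.$$

If $c$ is nondecreasing, then $|S(c)|\le1$. On $\mathcal E$ we have $dF=1+\sum_k(-1)^k(a_k+b_k)$, which can be rewritten in three ways:

$$dF=\frac{S(a)+S(b)}2=S(a)+\sum_k(-1)^kw_k=\sum_k(-1)^{k+1}\gamma_k.\tag{7}$$

By (6), both $(a_k)$ and $(b_k)$ are nondecreasing on $\mathcal E$. So $|dF|\le1$ on all of $\mathcal E$.

**Lemma 3.** *The function $\mathbf 1_{\mathcal G}\,dF$ is balanced.*

*Proof.* Fix a state of parity $\pi$. This fixes $A_k$ for all $k\equiv\pi$. A good edge at this state amounts to a choice, for each of the $m$ indices $0\le k<2m$ with $k\not\equiv\pi$, of a surface $A_k$ with

$$b_{k-1}<a_k\le b_k<a_{k+1}.$$

These $m$ choices do not constrain one another. By (7), $dF=(-1)^\pi\sum_{k\not\equiv\pi}(\gamma_k-\gamma_{k-1})$.

Let $\gamma,\gamma'\in\frac1M\mathbb Z$ be positive. By (3), the number of choices of $A_k$ with $(\gamma_{k-1},\gamma_k)=(\gamma,\gamma')$ is

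$$N(a_{k+1}-b_{k-1}-\gamma-\gamma').$$

This is symmetric in $\gamma$ and $\gamma'$. So each term $\gamma_k-\gamma_{k-1}$ sums to zero over the good edges at the state. $\blacksquare$

## 5. Proof of the Theorem

Let $\mathbb P$ now be the uniform measure on $\mathcal C$, and normalise chains by $0\le a_0<1$. A chain is specified by $a_0$, the gaps $g_k=a_{k+1}-a_k$, and one surface $A_k$ with $a(A_k)=a_k$ for each $0\le k<2m$. By (3):

* $(Mg_0,\dots,Mg_{2m-1})$ is uniform among the $2m$-tuples of nonnegative integers with sum $M$;
* each width $w_k$ is independent of the gaps and has mean $\bar w$.

**Most chains are good.** For $0\le j\le M$,

$$\mathbb P(Mg_k=j)=\binom{M-j+2m-2}{2m-2}\Big/\binom{M+2m-1}{2m-1}\le\frac{2m}M.$$

A chain fails to be good exactly when $g_k\le w_k$ for some $k$. Hence

$$\varepsilon:=1-\mathbb P(\mathcal G)\le2m\cdot\frac{2m}M\,(M\bar w+1)=4m^2\Big(\bar w+\frac1M\Big).\tag{8}$$

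**The constant.** Write $S=S(a)=\sum_k(-1)^{k+1}g_k$. Start a Pólya urn with one ball of each colour $0,\dots,2m-1$. Draw $M$ times, each time returning the ball together with another of the same colour. A given sequence of draws with colour counts $(j_k)$ has probability proportional to $\prod_kj_k!$, and there are $M!/\prod_kj_k!$ such sequences. So the counts are uniform and have the law of $(Mg_k)$.

Give each draw the sign $+1$ if its colour is odd and $-1$ otherwise. Then $S$ has the law of the average of the $M$ signs. The draws are exchangeable, and the first two signs agree with probability $(m+1)/(2m+1)$. The product of the signs of any two distinct draws thus has mean $1/(2m+1)$, and

$$\mathbb E\,S^2=\frac1M+\Big(1-\frac1M\Big)\frac1{2m+1}.\tag{9}$$

**Conclusion.** Put $V=\mathbb E[\mathbf 1_{\mathcal G}(dF)^2]$. We apply Lemmas 1 and 3, using $\mathcal G\subset\mathcal E\subset\mathcal C$ and $|dF|\le1$. The lower bound gives $\alpha\ge V$. The upper bound gives

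$$1-\alpha\ \ge\ \frac1{|\mathcal E|}\sum_{\mathcal E}\big(1-(dF)^2\big)\ \ge\ \frac1{|\mathcal C|}\sum_{\mathcal G}\big(1-(dF)^2\big)\ =\ 1-\varepsilon-V.$$

So $V\le\alpha\le V+\varepsilon$. Since $|S|\le1$, the quantity $V'=\mathbb E[\mathbf 1_{\mathcal G}S^2]$ likewise satisfies $V'\le\mathbb E\,S^2\le V'+\varepsilon$.

By (7), $|(dF)^2-S^2|\le2\sum_kw_k$ on $\mathcal G$, so $|V-V'|\le4m\bar w$. Therefore $|\alpha-\mathbb E\,S^2|\le\varepsilon+4m\bar w$. With (8) and (9), this gives, for all $p$ and $n$,

$$\left|\alpha(p,n)-\frac1{2m+1}\right|\le8m^2\Big(\bar w+\frac1M\Big).$$

Finally, $1/M\le\eta\le C/p_*$. So by Lemma 2 the right side is $O\big(\sqrt{\log p_*/p_*}\big)$ as $p_*\to\infty$. $\blacksquare$
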